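# The fourth moment of an individual Dirichlet L-function with error term $(qT)^{2/3+\varepsilon}$

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $\chi$ be a primitive character modulo $q$, and let $P_\chi$ be the quartic polynomial of Topacogullari [T]. For $T\ge1$ and a fixed $W\in C_c^\infty(0,\infty)$ put

$$E_\chi(T)=\int_1^T\big(|L(\tfrac12+it,\chi)|^4-P_\chi(\log t)\big)dt,$$

$$E_\chi(T;W)=\int\big(|L(\tfrac12+it,\chi)|^4-P_\chi(\log t)\big)W(t/T)\,dt.$$

Let $\theta\le 7/64$ be an admissible exponent towards Selberg's eigenvalue conjecture [KS]. The best previous results known to me are the following, with $\varepsilon$-powers omitted.

* Topacogullari [T] proved $E_\chi(T)\ll q^{2-3\theta}T^{1/2+\theta}+qT^{2/3}$ and $E_\chi(T;W)\ll q^{2-3\theta}T^{1/2+\theta}$. These are non-trivial for $q<T^{25/107}$.
* For squarefree $q$ and smooth weights, Grimmelt and Merikoski [GM1] proved $E_\chi(T;W)\ll qT^{1/2+\theta}$. This is non-trivial for $q<T^{25/64}$.
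* For prime $q$, Kaneko [Kan] obtained a Motohashi formula. For $q<T^{1/2}$ he deduced the upper bound $(qT)^{2/3}$ for the fourth moment over $[T,T+(qT)^{2/3}]$. He did not improve the asymptotic formula.

**Theorem 1.** *For every $q$, every primitive $\chi$ modulo $q$, and every $T\ge1$,*

$$E_\chi(T)\ll_\varepsilon (qT)^{\varepsilon}\big((qT)^{2/3}+qT^{1/2}\big),\qquad E_\chi(T;W)\ll_{\varepsilon,W}(qT)^\varepsilon\, qT^{1/2}\Big(1+\frac{T}{q^2}\Big)^{\theta}.$$

*In particular, $E_\chi(T)\ll_\varepsilon(qT)^{2/3+\varepsilon}$ for $q\le T^{1/2}$.*

So the asymptotic formula holds with a power saving for all moduli $q\le T^{1/2-\varepsilon}$, and with a sharp cutoff the error term no longer involves $\theta$. The range $q\le T^{1/2-\varepsilon}$ was previously available only under Selberg's conjecture, for squarefree $q$ and smooth weights. A smaller exponent or a longer range would imply a sub-Weyl bound for $L(\frac12+it,\chi)$. The gain is in the uniformity in $q$: for fixed $q$, the exponent $2/3$ is the known one.

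For distinct primitive characters $\chi_i$ modulo $q_i$, define $E_{\chi_1,\chi_2}$ in the same way, using $|L(\frac12+it,\chi_1)L(\frac12+it,\chi_2)|^2$ and the polynomial $P_{\chi_1,\chi_2}$ of [T].

**Theorem 2.** *With $N=q_1q_2$,*

$$E_{\chi_1,\chi_2}(T)\ll (NT)^\varepsilon\big(N^{1/3}T^{2/3}+N^{1/2}T^{1/2+\theta}\big),\qquad E_{\chi_1,\chi_2}(T;W)\ll(NT)^\varepsilon N^{1/2}T^{1/2+\theta}.$$

In place of $N^{1/2}$, [GM1] has $N^{3/4}$ (for squarefree moduli and smooth weights), and [T] has at least $N^{1-3\theta/2}$. Theorem 2 applies to the Dedekind zeta function of a quadratic field, with $N$ the absolute discriminant.

**Method and credit.** Following [BM] and [GM1], we treat the shifted convolution as a determinant equation. The invariance group and the use of Cauchy–Schwarz with correlations of the weight come from [GM1]. Trading exceptional eigenvalues for a longer lattice point count follows [GM2]. We add two ingredients. The first is a sharp treatment of oscillating test functions (§§3–5). The second is a decomposition of the weight into pieces whose correlations are dominated by functions concentrated near the diagonal subgroup (§2). This gives the saving $q^{-2\theta}$ for every modulus. The character sums in §2 are relatives of those in [PY].

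From [T] we use only two facts. The smooth asymptotic formula holds for *fixed* characters. The coefficients of its polynomial are $O((q_1q_2)^\varepsilon)$, by Cauchy's estimate applied to the residue formulae in [T, §5.5].

**Notation.** We prove both theorems together, allowing $\chi_1=\chi_2$. Put

$$N=q_1q_2,\qquad q=[q_1,q_2],\qquad L(s)=L(s,\chi_1)L(s,\chi_2)=\sum\lambda(n)n^{-s}.$$

Let $N^*=N$ if $\chi_1=\chi_2$, and $N^*=1$ otherwise. The symbol $\preccurlyeq$ means $\ll$ up to an arbitrarily small power of the product of $N$ and the size parameters present. The exponent $A$ is arbitrarily large. We write $\tilde f$ for the Mellin transform and $d^\times y=dy/y$. Matrices have entries $\begin{pmatrix}a&b\\c&d\end{pmatrix}$. Fix a smooth $\eta$ supported in $[\frac12,2]$ with $\sum_{Y\in2^{\mathbb Z}}\eta(x/Y)=1$ for $x>0$.

## 2. The arithmetic weight

Let $M_h$ be the set of integer matrices of determinant $h$, modulo $\pm1$. Put

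$$\Phi(\gamma)=\chi_1(a)\bar\chi_1(b)\bar\chi_2(c)\chi_2(d).$$

Given $r_i\mid q_i$ and $(h,N)=1$, let $\Delta_h=\{\gamma\in M_h:r_1\mid b,\ r_2\mid c\}$.

For an even function $\alpha$ on $SL_2(\mathbb Z/q)$, let $\beta_\alpha(g)=\mathbb E_\mu\,\alpha(\mu g)\overline{\alpha(\mu)}$. The functions $\beta_\alpha$ are exactly the even positive definite functions. Write $\beta\sqsubseteq\beta'$ if $\beta'-\beta$ is positive definite. Let $D$ be the diagonal subgroup.

For $\rho\ge1$, say that $\alpha$ has **type $(\delta,\rho)$** if there is an even $\beta\sqsupseteq\beta_\alpha$ such that $|\beta|$ is constant on $D$ and

$$|\beta(g)|\le\delta^2\min\big(1,(b,c,q)^2/\rho\big).\tag{2.1}$$

Types multiply under the Chinese remainder theorem. A right $D$-eigenfunction bounded by $1$ has type $(1,1)$.

**Proposition 2.1.** *Let $h_0\mid N^\infty$. On $\bigcup_{(h_1,N)=1}M_{h_0h_1}$, the function $\Phi$ is a sum of $O(N^\varepsilon)$ even $q$-periodic functions $\Phi'$. Each comes with a pair $r_1,r_2$ such that:*

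1. *$r_1r_2h_0^2\ge N$, and $\Phi'(\gamma\mu)=\Phi'(\mu)$ for $\gamma\in\Delta_{h_1}$ and $\mu\in M_{h_0}$.*
2. *For $\sigma\in M_{h_0}$, the function $\mu\mapsto\Phi'(\sigma\mu)$ on $SL_2(\mathbb Z/q)$ is a sum of $O(N^\varepsilon)$ functions, each of some type $(\delta,\rho)$ with*

$$\rho\le N^*,\qquad \sqrt{r_1r_2}\;\delta\ll N^{1/2+\varepsilon}(\rho/N^*)^{1/9}.\tag{2.2}$$

*Proof.* If $\chi_1\ne\chi_2$, take $\Phi'=\Phi$, $r_i=q_i$, and type $(1,1)$.

If $\chi_1=\chi_2$, we work locally. Let $p^k\|q$ and $p^m\|h_0$, and let $\chi$ and $\Phi$ now denote the $p$-components. It suffices to find $O(k)$ pieces satisfying the local form of (1), with $\rho\le p^{2k}$ and

$$\sqrt{r_1r_2}\;\delta\ll p^k(\rho/p^{2k})^{1/9}.\tag{2.3}$$

We have $\Phi(\gamma)=\chi(1+\det\gamma/bc)$ if $p\nmid abcd$, and $\Phi(\gamma)=0$ otherwise. Put $k'=\max(k-m,1)$. When $p^m\mid\det\gamma$, this value is unchanged on multiplying $\gamma$ on the left by a diagonal element of $GL_2(\mathbb Z_p)$, or by an element of $SL_2(\mathbb Z_p)$ congruent to $1$ modulo $p^{k'}$. So (1) holds with $\Phi'=\Phi$ and $r_1=r_2=p^{k'}$. We make this choice except in Case 1.

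**Case 1: $k=1$, $m\ge1$.** Let $\Phi_0$ indicate that both columns are non-zero modulo $p$. For $i=1,2$, let $\Phi_i$ indicate in addition that row $i$ vanishes modulo $p$. On matrices that are singular modulo $p$ we have $\Phi=\Phi_0-\Phi_1-\Phi_2$. The three terms admit $(r_1,r_2)=(1,1),(p,1),(1,p)$, and type $(1,1)$ gives (2.3).

**Case 2: $k=1$, $m=0$.** We claim that

$$\Big\|\sum_g\Phi(g)\pi(g)\Big\|\ll p^2\tag{2.4}$$

for every irreducible unitary representation $\pi$ of $PGL_2(\mathbb F_p)$.

Granting this, convolution by $\alpha=\Phi(\sigma\,\cdot)$ on $SL_2(\mathbb F_p)$ has norm $O(p^2)$, since restricting a convolution kernel to a coset of a subgroup does not increase its norm. Hence convolution by $\beta_\alpha$ has norm $O(p)$. The function $\beta_\alpha$ is bi-$D$-invariant, and $1_D/(p-1)$ is the projection onto $D$-invariants. So $\beta_\alpha\sqsubseteq C1_D$ with $C$ absolute. Thus $\alpha$ has type $(O(1),p^2)$, which gives (2.3).

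To prove (2.4), put $n(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix}$ and $w_y=\begin{pmatrix}0&-y\\1&0\end{pmatrix}$. The operator is

$$\mathcal A=\sum_{u,v,y\ne0}\bar\chi(1-y/uv)\,\pi(n(u)w_yn(v)).$$

Let $\Pi_\xi$ project onto the space where $n(u)$ acts by $e(\xi u/p)$. Since $\sum_{u\ne0}\bar\chi(1-y/uv)=-1$, both $\Pi_0\mathcal A$ and $\mathcal A\Pi_0$ have norm at most $p^2$.

The $\Pi_\xi$ with $\xi\ne0$ have rank at most one. They are permuted transitively by the diagonal group, under which $\mathcal A$ is bi-invariant. So it suffices to show $\|\Pi_1\mathcal A\Pi_1\|\ll p$ for generic $\pi$.

Let $j(y)$ be the scalar $\Pi_1\pi(w_y)\Pi_1$. Expanding $\bar\chi$ by a Gauss sum gives

$$\|\Pi_1\mathcal A\Pi_1\|=p^{-1/2}\Big|\sum_{y\ne0}j(y)\,\mathrm{Hyp}(y)\Big|,\qquad \mathrm{Hyp}(y)=\sum_{u_1u_2u_3=yt\neq0}\chi(t)\,e\Big(\frac{u_1+u_2+u_3-t}{p}\Big).$$

We use two known facts.

* Up to sign, $pj(y)$ is the trace function of a (possibly exotic) Kloosterman sheaf of rank 2, pure of weight 1. See [Z, Theorem 1.2] and [Ka1, §§4.1, 8.8].
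* Up to sign, $\mathrm{Hyp}$ is the trace function of a geometrically irreducible hypergeometric sheaf of rank 3, pure of weight 3. See [Ka2, Theorem 8.4.2]; here we use $\chi\neq1$.

Both sheaves are lisse on $\mathbb G_m$, tame at $0$, and have Swan conductor 1 at $\infty$. The irreducible one has the larger rank, so their tensor product has no geometric coinvariants. Deligne's theorem [D] bounds the sum over $y$ by $O(p^{-1}p^{5/2})$. This proves (2.4).

**Case 3: $k\ge2$, $m\ge k/2$.** Here $k'\le k/2$, and type $(1,1)$ suffices.

**Case 4: $k\ge2$, $m<k/2$.** We may assume that both rows of $\sigma$ are primitive at $p$, since otherwise $\Phi(\sigma\,\cdot)=0$.

Let $\mathcal X$ be the set of pairs $(x_1,x_2)$ in $\mathbb P^1(\mathbb Q_p)$ that are congruent modulo $p^m$ but not modulo $p^{m+1}$. Give it the normalized product measure. Matrices act by $xg=(ax+c)/(bx+d)$. The rows of $\sigma\mu$ give a point of $\mathcal X$. We have $\Phi(\sigma\mu)=\chi(r)$ with $r=x_1/x_2$ if both $x_i$ are units, and $\Phi(\sigma\mu)=0$ otherwise.

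For a set $S$ of unit classes modulo $p^k$, let $\alpha_S(\mu)=\Phi(\sigma\mu)1_S(r)$. The group $GL_2(\mathbb Z_p)$ is transitive on $\mathcal X$. So $SL_2(\mathbb Z_p)$ has at most four orbits, all of equal measure. Hence

$$\beta_{\alpha_S}\sqsubseteq4\beta_S,\qquad \beta_S(g)=\int_{\mathcal X}\chi(r'/r)1_S(r)1_S(r'),\qquad r'=\frac{x_1g}{x_2g},$$

where the integral is restricted to pairs with all $x_i$ and $x_ig$ units. The function $\beta_S$ is positive definite and bi-$D$-invariant.

Write $v=v_p$. If $v(r+1)\ge i$ on $S$, then $\beta_S(1)\ll p^{-i}$. So the piece $S=\{v(r+1)\ge k/2\}$ has type $(O(p^{-k/4}),1)$, and satisfies (2.3).

For $0\le i<k/2$, put $n=m+i<k$. On the set $\{v(r-1)=m,\ v(r+1)=i\}$, inversion has no fixed point modulo $p^{n+1}$. Split this set into two unions $S$ of classes modulo $p^{n+1}$, each satisfying $S\cap S^{-1}=\emptyset$. Write $(b,c,p^k)=p^s$ and $j=k-s$. We shall prove:

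* **(a)** $\beta_S(g)=0$ if $j\ge2n+2$.
* **(b)** $\beta_S(g)\ll p^{-2i-1/2}$ if $m=0$, $i\ge1$ and $j=2i+1$.
* **(c)** $\beta_S\sqsubseteq2\cdot1_D$ if $m=i=0$.

These show that $\alpha_S$ has type $(O(p^{-i/2}),\rho)$, where

$$\rho=\max(1,p^{2k-4m-4i-2})\ \text{ if }m\ge1,\qquad \rho=\max(1,p^{2k-9i/2})\ \text{ if }m=0.$$

For $j=2i+1$ in the second case we used $2i+\frac12\ge\frac i2+2$. Since $\sqrt{r_1r_2}=p^{k-m}$, (2.3) follows in both cases.

To prove (a)–(c), lift $g$ to $SL_2(\mathbb Z_p)$ and put

$$E(x)=x/xg,\qquad B(x)=abx^2+2bcx+cd\in p^s\mathbb Z_p[x].$$

In the integral, $x_i$, $ax_i+c$ and $bx_i+d$ are units, and $r'/r=E(x_2)/E(x_1)$. Direct computation gives

$$\frac{E(x+z)}{E(x)}=1+\frac{zB(x)+bz^2(ax+c)}{x(bx+d)(ax+az+c)}.\tag{2.5}$$

Suppose $j\ge2n+1$, and let $l=\lceil j/2\rceil\ge n+1$. Translating $x_1$ or $x_2$ by $z\in p^l\mathbb Z_p$ preserves the measure, the unit conditions, and $r,r'$ modulo $p^{n+1}$. Modulo $p^k$, the right side of (2.5) is $1+uzB(x)$, with $u$ a unit independent of $z$. Since $\chi$ is primitive, averaging over $z$ restricts the integral to

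$$B(x_1)\equiv B(x_2)\equiv0\pmod{p^{s+\lfloor j/2\rfloor}}.\tag{2.6}$$

*Proof of (a).* Put $U=a(x_1+x_2)+2c$ and $V=abx_1x_2-cd$. Then

$$bU=\frac{B(x_1)-B(x_2)}{x_1-x_2},\qquad V=\frac{x_2B(x_1)-x_1B(x_2)}{x_1-x_2},\qquad rr'-1=\frac{(x_1-x_2)(V+dU)}{x_2(ax_2+c)(bx_1+d)}.$$

By (2.6), $p^{s+i+1}$ divides $bU$ and $V$. If $v(b)>s$, then $v(V)=v(cd)=s$, a contradiction. Thus $v(b)=s$, and $p^{i+1}$ divides $U$ and $V$. So $rr'\equiv1\pmod{p^{n+1}}$, which is impossible for $r,r'\in S$.

*Proof of (b).* We may assume $p$ is odd, since $x_1,x_2$ are distinct units modulo $p$. The polynomial $p^{-s}B$ is non-zero modulo $p$, because either $2bc$ is a unit or $a$ and $d$ are. By (2.6) it has the distinct non-zero roots $x_1,x_2$ modulo $p$. Hence $bp^{-s}$ and $d$ are units. By Hensel's lemma, (2.6) defines a set of measure $O(p^{-2i})$.

On this set, multiply both $x_1$ and $x_2$ by $1+p^iy$. This fixes $r$. By (2.5), it multiplies $r'$ by $1+p^{k-1}(C_1y+C_2y^2)$ modulo $p^k$, where

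$$C_2=\frac{bp^{-s}d(x_2-x_1)}{(bx_1+d)(bx_2+d)}$$

is a unit. As $k-1\ge i+1$, the factor $1_S(r')$ is unchanged. The average over $y$ is a normalized quadratic Gauss sum, of size $p^{-1/2}$. This proves (b).

*Proof of (c).* By (a), $\beta_S$ is supported on $D\ltimes\mathcal U$, where

$$\mathcal U=\Big\{\begin{pmatrix}1&p^{k-1}b'\\p^{k-1}c'&1\end{pmatrix}\Big\}\cong\mathbb F_p^2.$$

Put $\psi(z)=\chi(1+p^{k-1}z)$, a non-trivial additive character. On $\mathcal U$,

$$\beta_S=\frac1{p(p+1)}\sum_{\substack{x_1,x_2\in\mathbb F_p^\times\\ x_1/x_2\in S}}\psi\big(c'(x_1^{-1}-x_2^{-1})-b'(x_1-x_2)\big).$$

Each character of $\mathcal U$ occurs at most twice, because it determines $x_1-x_2\ne0$ and $x_1x_2$. So $2\cdot1_{\{1\}}-\beta_S|_{\mathcal U}$ is positive definite. It is invariant under conjugation by $D$, so its convolution with $1_D$ is also positive definite. That convolution is $2\cdot1_D-\beta_S$. ∎

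## 3. Poincaré series along a geodesic

Let $G=PGL_2^+(\mathbb R)=PSL_2(\mathbb R)$, $G_{\mathbb Q}=PGL_2^+(\mathbb Q)$ and $\Gamma(1)=M_1$. We regard each $M_h$ as a subset of $G$. Write $a(y)=\mathrm{diag}(y,1)$ and $w=w_1$. Put $n^+=n$, and let $n^-$ be its transpose. Let $\|g\|$ be the Euclidean norm of a representative of determinant one.

Let $\mathcal H$ be the union of the spaces $L^2(\Gamma\backslash G)$ over congruence subgroups $\Gamma$, with inner products divided by $[\Gamma(1):\Gamma]$. Left translations by $G_{\mathbb Q}$ are unitary on $\mathcal H$. They commute with the operators

$$R(F)\phi(g)=\int F(z)\phi(gz)\,dz.$$

Let $\Omega$ be the Casimir operator, normalized to act by $s(s-1)$ on functions satisfying $\phi(n(v)a(y)g)=y^s\phi(g)$. Put $\mathscr C=\Omega C_c^\infty(G)$ and $\varphi^\flat(g)=\int_0^\infty\varphi(a(y)g)\,d^\times y$. Then

$$\int\varphi^\flat(w^\epsilon n^\pm(v)g)\,dv=0\qquad(\varphi\in\mathscr C,\ \epsilon\in\{0,1\}).\tag{3.1}$$

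Indeed, for the sign $+$ and any $\varphi\in C_c^\infty(G)$, the integral transforms as above with $s=1$. So $\Omega$ kills it. The sign $-$ follows by conjugating with $w$.

A *weight* is a function $\Psi$ on $G_{\mathbb Q}$ that is right-invariant under a congruence subgroup $\Gamma$ and is supported on finitely many cosets of $\Gamma$. Define the locally finite sum

$$\mathcal P(\Psi,\varphi)(g)=\sum_\gamma\Psi(\gamma)\varphi^\flat(\gamma g).$$

Note that $R(F)\mathcal P(\Psi,\varphi)=\mathcal P(\Psi,R(F)\varphi)$.

**Lemma 3.1.** *For $\varphi_1,\varphi_2\in\mathscr C$ these series lie in $\mathcal H$, and*

$$\langle\mathcal P(\Psi_1,\varphi_1),\mathcal P(\Psi_2,\varphi_2)\rangle=J(\beta,\kappa):=\int_0^\infty\sum_\gamma\beta(\gamma)\kappa^\flat(\gamma a(y))\,d^\times y,$$

*where*

$$\beta(\gamma)=\frac1{[\Gamma(1):\Gamma]}\sum_{\mu\in G_{\mathbb Q}/\Gamma}\Psi_1(\gamma\mu)\overline{\Psi_2(\mu)},\qquad \kappa=R(\bar\varphi_2)\varphi_1\in\mathscr C.$$

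*Proof.* We show that $\mathcal P(\Psi,\varphi)$ decays rapidly in each cusp. After translating $\Psi$, it suffices to consider $g=n(x)a(y)k$, with $x$ bounded, $k$ a rotation, and $y\to\infty$.

Represent each $\gamma$ by an integer matrix of bounded determinant. If $\varphi^\flat(\gamma g)\neq0$, then $acy\ll1$, so $ac=0$ for large $y$. Such $\gamma$ form finitely many classes $\gamma_0n(\ell\mathbb Z)$ on which $\Psi$ is constant. Each class contributes a multiple of

$$\sum_j\varphi^\flat\big(w^\epsilon n((x'+\ell j)/y)k\big)$$

for some $x'$. This is $O(y^{-A})$ by Poisson summation and (3.1).

We may therefore unfold the second series, with absolute convergence. The inner product becomes

$$\frac1{[\Gamma(1):\Gamma]}\sum_\mu\overline{\Psi_2(\mu)}\int_0^\infty\!\!\int_G\mathcal P(\Psi_1,\varphi_1)(\mu^{-1}a(y)g)\overline{\varphi_2(g)}\,dg\,d^\times y.$$

Expanding the first series gives $J(\beta,\kappa)$. ∎

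Call $\gamma$ *regular* if $abcd\ne0$, and *singular* otherwise. Suppose $\kappa$ is supported in $\|g\|^2\le B$ and $\gamma\in M_h$ is regular. Then $\kappa^\flat(\gamma a(y))\ne0$ forces $|\log y|\le\log(Bh)$, as one sees by multiplying the entries of each column. The singular terms are handled by the next lemma.

**Lemma 3.2.** *Let $\kappa\in\mathscr C$, $\epsilon\in\{0,1\}$, $B\ge2q$ and $t_\pm\in[1/B,B]$. Suppose that the functions $\psi_\pm(v)=\kappa^\flat(w^\epsilon n^\pm(v))$ are supported in $[-B,B]$, with $\|\psi_\pm'\|_1\le V$ and $\|\psi_\pm''\|_1\le BV$. Let*

$$\beta_\pm(j)=\sum_{\xi\bmod q}c_\pm(\xi)e(\xi j/q),\qquad \beta_+(0)=\beta_-(0),\qquad |c_\pm(0)|+\sum_{\xi\ne0}\frac{|c_\pm(\xi)|}{\|\xi/q\|}\le C.$$

*Then the elements $w^\epsilon n^\pm(t_\pm j)$, $j\in\mathbb Z$, with weights $\beta_\pm(j)$ and with $j=0$ counted once, contribute $O(CV\log B)$ to $J$.*

*Proof.* Put $\Sigma_\pm(t)=\sum_j\beta_\pm(j)\psi_\pm(tj)$. The integrand is

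$$\Sigma_+(t_+/y)+\Sigma_-(t_-y)-\beta_+(0)\psi_+(0).$$

For $\xi\ne0$, sum by parts once or twice. For $\xi=0$, use Euler–Maclaurin summation and (3.1). This gives $\Sigma_\pm(t)\ll CV\min(1,B^2t)$. So the integrand is always $O(CV)$. For $y>B^2$ its last two terms cancel, leaving $O(CVB^3/y)$. The range $y<B^{-2}$ is symmetric. ∎

Let $\Lambda$ exceed a sufficiently large constant. A *$\Lambda$-bump* is a real $\varphi\in\mathscr C$ supported within $O(1/\Lambda)$ of the identity, whose derivatives of order $j$ are $O_j(\Lambda^{3+j})$. Given such a $\varphi$, put

$$Q_\alpha(g)=\sum_{\mu\in\Gamma(1)}\overline{\alpha(\mu)}\,\varphi^\flat(\mu^{-1}g).$$

**Lemma 3.3.** *Let $\varphi$ be a $\Lambda$-bump.*

**(a)** *Let $\Psi=\sum_{h\le H,\,(h,N)=1}c_h1_{\Delta_h}$, with $|c_h|\le1$ and $H^2\le\Lambda^2r_1r_2$. Then $\|\mathcal P(\Psi,\varphi)\|\preccurlyeq H\Lambda/\sqrt{r_1r_2}$.*

**(b)** *If $\alpha$ has type $(\delta,\rho)$, then $\|Q_\alpha\|\preccurlyeq\delta\Lambda$.*

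**(c)** *If also $1\le Z\le\rho$, and $F\ll1$ is smooth and supported in $\|g\|^2\ll Z$, then $\|R(F)Q_\alpha\|\preccurlyeq\delta\Lambda^{O(1)}Z^{1/2}$.*

*Proof.* For $\kappa=R(\varphi)\varphi$ we have $\kappa^\flat\ll\Lambda^2$. Moreover, $\kappa^\flat(\gamma a(y))=0$ unless $|bc|\ll\Lambda^{-2}\det\gamma$; in particular, terms with $ad=0$ vanish. The functions $\psi_\pm$ are supported in $v\ll1/\Lambda$ and satisfy $\psi_\pm^{(j)}\ll\Lambda^{2+j}$. So Lemma 3.2 applies with $V\ll\Lambda^2$.

(a) The group $\Gamma=\Delta_1$ is conjugate to $\Gamma_0(r_1r_2)$. The Hecke relations give

$$\|\mathcal P(\Psi,\varphi)\|^2=\frac1{[\Gamma(1):\Gamma]}\sum_{h,h'}c_h\bar c_{h'}\sum_{j\mid(h,h')}j\,J(1_{\Delta_{hh'/j^2}},\kappa).$$

It suffices to prove $J(1_{\Delta_n},\kappa)\preccurlyeq\Lambda^2$ for $n\le H^2$.

A contributing regular term has $r_1r_2\mid bc$ and $0<|bc|\ll r_1r_2$. By the divisor bound there are $\preccurlyeq1$ such terms, each contributing $\preccurlyeq\Lambda^2$. The singular terms form one family for each factorization $n=ad$. Lemma 3.2 applies to each, with $t_+=r_1/a$, $t_-=r_2/d$ and $\beta_\pm=1$.

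(b) By Lemma 3.1, both $\|Q_\alpha\|^2$ and $\|R(F)Q_\alpha\|^2$ are linear in $\beta_\alpha$. They are non-negative, and hence monotone for $\sqsubseteq$. So in (b) and (c) we may assume that $\beta=\beta_\alpha$ itself satisfies (2.1) and has constant modulus on $D$. Then $\alpha$ is a $D$-eigenvector in the right regular representation.

Decompose $\alpha=\sum_\xi\alpha_\xi$ under $n^\pm(1)$. The Fourier coefficients of $j\mapsto\beta(w^\epsilon n^\pm(j))$ are $c(\xi)=\langle\alpha_\xi,w^{-\epsilon}\alpha\rangle$. By Cauchy–Schwarz, $\sum|c(\xi)|\le\delta^2$. Both $\alpha$ and $w^{-1}\alpha$ are $D$-eigenvectors, so $|c(u^2\xi)|=|c(\xi)|$ for units $u$. Hence $c(\xi)\preccurlyeq\delta^2/q'$ when $\xi/q$ has exact denominator $q'$.

Thus Lemma 3.2 applies with $C\preccurlyeq\delta^2$. In (b) there are no regular terms, so (b) follows.

(c) Now put $\varphi_1=R(F)\varphi$ and

$$\kappa(x)=\int\varphi_1(xg)\overline{\varphi_1(g)}\,dg=\int\varphi_1(g)\overline{\varphi_1(x^{-1}g)}\,dg.$$

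The function $\varphi_1$ is supported in $\|g\|^2\ll Z$. Its derivatives of order $j$ under left translation are $O(\Lambda^j)$.

Two hyperbolic discs of radius $\log Z+O(1)$, with centres $2\log\|x\|+O(1)$ apart, meet in area $O(Z/\|x\|)$. So $\kappa$ is supported in $\|x\|\ll Z$, and its left or right derivatives of order $j\ge0$ are $O(\Lambda^jZ/\|x\|)$. Since $a(y)n(v)=n(yv)a(y)$, we may differentiate in $v$ on either side. This gives

$$\psi_\pm'(v)\ll\frac{\Lambda Z}{1+|v|}\int_0^\infty\frac{\min(1,y)}{\sqrt y}\,d^\times y\ll\frac{\Lambda Z}{1+|v|}.$$

The bound holds for both signs and both $\epsilon$, because our bounds on $\kappa$ are invariant under multiplication by $w$. By Lemma 3.2, the singular terms contribute $\preccurlyeq\delta^2\Lambda Z$.

For the regular terms, use $\|a(y_1)\gamma a(y_2)\|^2\ge|bc|$, (2.1) and the divisor bound. Writing $r=(b,c,q)$ and $|bc|=r^2j$, their contribution is

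$$\preccurlyeq\delta^2\sum_{r\mid q}\frac{r^2}{\rho}\sum_{1\le j\ll Z^2/r^2}\frac{Z}{r\sqrt j}\preccurlyeq\frac{\delta^2Z^2}\rho\le\delta^2Z.\qquad∎$$

## 4. Operator bounds

All test functions $f$ below are smooth and supported in a fixed compact subinterval of $(0,\infty)$. Let $K\ge1$.

* $f$ is **$K$-smooth** if $f^{(j)}\ll_jK^j$ for all $j\ge0$.
* $f$ is a **$K$-chirp** if, in each fixed vertical strip, $\tilde f(s)\ll K^{-1/2}$, and $\tilde f(s)\ll_A(K+|s|)^{-A}$ unless $|\Im s|\asymp K$.

If $f$ is a $K$-chirp, then $K^{-1/2}f$ is $K$-smooth. Both classes are closed under complex conjugation. Whenever a $K$-chirp is used at scale $X$, we assume

$$X^{\varepsilon_0}\le K\le X^{1/2-\varepsilon_0}\tag{4.1}$$

for some fixed $\varepsilon_0>0$.

Fix a real $\omega\in C_c^\infty(1,2)$ with $\int\omega(u)\,d^\times u=1$. For $X\ge1$ and $\det g=1$, put

$$F_{f,X}(g)=f(ad/X)\,\omega(a/c)\,\omega(d/c).$$

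In the coordinates $g=n(u)wa(t)n(v)$ this equals $f(tuv/X)\omega(u)\omega(v)$. We normalize Haar measure as $dt\,du\,dv$.

**Lemma 4.1.** *Suppose $\int f(x)\,dx=0$.*

**(a)** *If $f$ is a $K$-chirp, then $\|R(F_{f,X})\|\ll X^{1/2}/K$ on $\mathcal H$.*

**(b)** *If $f$ is $K$-smooth, $1\le Z\le X$ and $Q\in\mathcal H$, then*

$$\|R(F_{f,X})Q\|\preccurlyeq(X/Z)^{1/2+\theta}\big(\|R(F_{f,Z})Q\|+K^{O(1)}Z^{1/2}\|Q\|\big).$$

*Proof.* It suffices to prove these bounds uniformly for each irreducible $\pi$ in the spectral decomposition. The trivial representation is killed, since $\int F_{f,X}=X\int f=0$. Every other $\pi$ is a discrete series or has a parameter $\nu\in i\mathbb R\cup(0,\theta]$.

We use the unitary Kirillov model in $L^2(\mathbb R^\times,dy/|y|)$, or on a half-line for the discrete series; see [CPS], [BaM], [BM]. There $n(u)$ multiplies by $e(uy)$. On compactly supported smooth functions, $wa(t)$ has kernel $j_\pi(yy'/t)$, where

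$$j_\pi(z)=\frac{\pi\sqrt{|z|}}{\sin\pi\nu}(J_{-2\nu}-J_{2\nu})(4\pi\sqrt{|z|}),$$

with $I$ in place of $J$ for $z<0$. For the discrete series of weight $2\ell$, the kernel is $2\pi(-1)^\ell\sqrt z\,J_{2\ell-1}(4\pi\sqrt z)$, with $z>0$.

For $z\ll1$, the power series of the Bessel functions give the following.

1. If $\nu=ir$ with $|r|\ge1$, then $j_\pi(z)=|r|^{-1/2}\sum_\pm|z|^{1/2\pm ir}\phi_\pm(z)$, with $\phi_\pm^{(j)}\ll_j1$.
2. For all other $\pi$, we have $(z\partial_z)^jj_\pi(z)\ll_{j,\varepsilon}|z|^{1/2-\Re\nu-\varepsilon}$. Here we put $\nu=0$ for the discrete series.
3. If $\varepsilon\le\nu\le\theta$, then $j_\pi(z)=c(\nu)|z|^{1/2-\nu}+O_\varepsilon(|z|^{1/2})$, with $c(\nu)\ll_\varepsilon1$.

Insert a redundant smooth cutoff $\omega_1(t/X)$ into $F_{f,X}$, and apply Mellin inversion. This gives

$$\pi(F_{f,X})=\frac X{2\pi}\int\tilde f(i\tau)\;m_\tau\circ\Big(\int\omega_1(t)t^{-i\tau}\pi(wa(tX))\,dt\Big)\circ m_\tau\;d\tau,$$

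where $m_\tau$ is multiplication by $m_\tau(y)=\int\omega(u)u^{-i\tau}e(uy)\,du$. We have

$$m_\tau(y)\ll_A\Big(1+\frac{|y|}{1+|\tau|}\Big)^{-A},\qquad\int|m_\tau(y)|^2dy\ll1.\tag{4.2}$$

Truncate both multipliers to $|y|\le X^{1/2}$. By unitarity, the error in operator norm is $O(X^{-A})$ in (a) and $O(K^{O(1)}X^{1/2})$ in (b). The truncated operator has kernel

$$\frac X{2\pi}\int\tilde f(i\tau)m_\tau(y)m_\tau(y')\int\omega_1(t)t^{-i\tau}j_\pi\Big(\frac{yy'}{tX}\Big)dt\,d\tau.$$

Integrate by parts in $t$ and use (4.2). In cases 1 and 2 respectively, the Hilbert–Schmidt norm is

$$\ll X^{1/2}|r|^{-1/2}\sum_\pm\int\frac{|\tilde f(i\tau)|\,d\tau}{(1+|\tau\pm r|)^A},\qquad\qquad\ll X^{1/2+\Re\nu+\varepsilon}\int\frac{|\tilde f(i\tau)|\,d\tau}{(1+|\tau|)^A}.$$

For a chirp, both bounds are $O(X^{1/2}/K)$, using (4.1). This proves (a). The same bounds prove (b) unless $\varepsilon\le\nu\le\theta$.

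In that remaining case, insert expansion 3. By (4.2), we may remove the truncation from its main term. For all $X\ge1$ we obtain

$$\pi(F_{f,X})=X^{1/2+\nu}\mathcal B+O(K^{O(1)}X^{1/2}),$$

with an operator $\mathcal B$ independent of $X$. Comparing this formula at $X$ and at $Z$ proves (b). ∎

## 5. The shifted convolution sum

For $H\ge1$ and $|c_h|\le1$, put

$$\mathcal D(g)=\sum_{h\le H}c_h\sum_{m-n=h}\lambda(m)\overline{\lambda(n)}\,g(m/h).$$

Write $f_X(x)=f(x/X)$ and $K_1=\max(K,H/\sqrt N)$. Trivially,

$$\mathcal D(f_X)\preccurlyeq H^2X\|f\|_\infty\le HK_1\sqrt N\,X\|f\|_\infty.\tag{5.1}$$

Let $\mathcal L=\frac d{dx}x^2\frac d{dx}$. It commutes with dilations, and $\mathcal Lx^{-s}=s(s-1)x^{-s}$.

**Lemma 5.1.** *Let $X\ge1$ and $\int f=0$. Then*

$$\mathcal D(\mathcal L^2f_X)\preccurlyeq H\sqrt{NX}\cdot\begin{cases}K_1^6/K&\text{if $f$ is a $K$-chirp,}\\ K_1^{O(1)}(1+X/N^*)^\theta&\text{if $f$ is $K$-smooth.}\end{cases}$$

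*Proof.* By (5.1), we may assume that $X$ is large. Also by (5.1), we may replace $\mathcal L$ by $\mathcal L_1=\frac d{dx}x(x-1)\frac d{dx}$, because $(\mathcal L^2-\mathcal L_1^2)f_X\ll K^{9/2}/X$.

Put $F=F_{f,X}$. On its support, all four entries have the same sign and size $\asymp\sqrt X$. So its left and right derivatives of total order $j$ are $O(K^{j+1/2})$.

The integral $\iint F(a(y_1)ga(y_2))\,d^\times y_1d^\times y_2$ equals $f_X(ad)$ if the entries of $g$ have the same sign, and vanishes otherwise. On functions of $x=ad$, the Casimir operator acts as

$$(b\partial_a+d\partial_c)(a\partial_b+c\partial_d)=\mathcal L_1.$$

Opening $\lambda(m)$ and $\lambda(n)$ with $m=ad$ and $n=bc$ therefore gives

$$\mathcal D(\mathcal L_1^2f_X)=\sum_{h\le H}c_h\,J(\Phi1_{M_h},\Omega^2F).\tag{5.2}$$

Let $\Lambda$ be a large constant times $K_1(NXK_1)^\varepsilon$. On the Lie algebra, choose a real compactly supported smooth density of mass one whose moments of orders $1,\dots,A$ vanish. Let $\varphi_0\,dg$ be its image under $Y\mapsto\exp(Y/\Lambda)$. Then $\varphi=\Lambda^{-2}\Omega\varphi_0$ is a $\Lambda$-bump.

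For $\varphi_1=\varphi$ and $\varphi_2=R(\bar F)\varphi$, the kernel $\kappa$ of Lemma 3.1 satisfies

$$\Lambda^4\kappa(x)=\iint\varphi_0(g_1)\varphi_0(g_2)\,\Omega^2F(g_1^{-1}xg_2)\,dg_1dg_2=\Omega^2F(x)+O\big(K^5(K/\Lambda)^A\big),$$

by Taylor's formula. The error is supported where all entries have the same sign and size $\asymp\sqrt X$. So for large $A$, we may replace $\Omega^2F$ in (5.2) by $\Lambda^4\kappa$ at a cost of $O(1)$.

Write $h=h_0h_1$, with $h_0\mid N^\infty$ and $(h_1,N)=1$. There are $\preccurlyeq1$ choices of $h_0\le H$ and of a summand $\Phi'$ in Proposition 2.1. Fix one, and let $\Gamma=\Delta_1$. Define weights by

$$\Psi_1=\sum_{h_1\le H/h_0}c_{h_0h_1}1_{\Delta_{h_1}},\qquad\Psi_2(\mu^{-1})=\overline{\Phi'(\mu)}\,1_{M_{h_0}}(\mu).$$

Every element of $M_{h_0h_1}$ factors as $\gamma\mu$ with $\gamma\in\Delta_{h_1}$ and $\mu\in M_{h_0}$, uniquely up to $\Gamma$. Indeed, by coprimality, a factorization with $\gamma\in M_{h_1}$ exists and is unique up to $\Gamma(1)$. Since $\gamma$ is invertible modulo $N$, its coset $\gamma\Gamma(1)$ meets $\Delta_{h_1}$ in exactly one coset of $\Gamma$.

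By Proposition 2.1(1) and Lemma 3.1, our part of (5.2) is therefore

$$[\Gamma(1):\Gamma]\,\Lambda^4\,\big\langle\mathcal P(\Psi_1,\varphi),R(\bar F)\mathcal P(\Psi_2,\varphi)\big\rangle.$$

Since $(H/h_0)^2\le\Lambda^2r_1r_2$, Lemma 3.3(a) bounds the norm of the first series by $\preccurlyeq H\Lambda/(h_0\sqrt{r_1r_2})$.

Split $M_{h_0}$ into its $\preccurlyeq h_0$ cosets $\sigma\Gamma(1)$. This writes $\mathcal P(\Psi_2,\varphi)$ as a sum of $\preccurlyeq h_0$ left translates of series $Q_\alpha$, whose types satisfy (2.2). By Cauchy–Schwarz, our part of (5.2) is

$$\preccurlyeq\Lambda^5H\sqrt{r_1r_2}\,\max_\alpha\|R(\bar F)Q_\alpha\|.$$

For a chirp, Lemmas 3.3(b) and 4.1(a) give $\|R(\bar F)Q_\alpha\|\preccurlyeq\delta\Lambda\sqrt X/K$.

For $K$-smooth $f$, apply Lemmas 3.3(b,c) and 4.1(b) with $Z=\min(X,\rho)$. They give

$$\|R(\bar F)Q_\alpha\|\preccurlyeq\delta\Lambda^{O(1)}\sqrt X\,(1+X/N^*)^\theta(N^*/\rho)^\theta.$$

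In both cases (2.2) finishes the proof, since $\theta\le7/64<1/9$. ∎

**Proposition 5.2.** *Let $X\ge1$.*

**(a)** *If $f$ is a $K$-chirp, then $\mathcal D(f_X)\preccurlyeq(K_1/K)^6\,KH\sqrt{NX}$.*

**(b)** *There are polynomials $P_h$ of degree at most 2, depending only on $\chi_1,\chi_2,h$ and with coefficients $\ll(Nh)^{O(1)}$, such that every $K$-smooth $f$ satisfies*

$$\mathcal D(f_X)-\sum_{h\le H}c_h\int f_X(x)P_h(\log x)\,dx\preccurlyeq K_1^{O(1)}H\sqrt{NX}\,(1+X/N^*)^\theta.$$

*Proof.* (a) Put

$$f_0(x)=\frac1{2\pi i}\int_{(2)}\frac{K^6\tilde f(s)}{s^3(s-1)^3}x^{-s}\,ds,$$

so that $\mathcal L^3f_0=K^6f$. To the right of the interval supporting $f$, the function $f_0$ vanishes. To the left, it equals the sum of the residues at $0$ and $1$. These are $O(K^{-A})$ on compact sets, with all their derivatives.

Let $\omega_1\in C_c^\infty(0,\infty)$ equal $1$ near that interval. Then $f_1=K^{-2}\mathcal L(\omega_1f_0)$ has integral zero, and it is a $K$-chirp by Mellin convolution. Moreover, $f=K^{-4}\mathcal L^2f_1+O(K^{-A})$. Apply Lemma 5.1 and (5.1).

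(b) For $Y\in2^{\mathbb Z}$, put $Z_Y(s)=\mathcal D\big(\mathcal L^3(x^{-s}\eta(x/Y))\big)$. This function is entire, and it vanishes for $Y<1$. The function $\mathcal L(x^{-s}\eta(x))$ has integral zero. So in fixed strips Lemma 5.1 gives

$$Z_Y(s)\preccurlyeq(K_1+|s|)^{O(1)}H\sqrt N\,Y^{1/2-\Re s}(1+Y/N^*)^\theta.\tag{5.3}$$

On $\Re s=2$ we have $\sum_YZ_Y(s)=s^3(s-1)^3\mathcal D(x^{-s})$. Hence

$$\mathcal D(f_X)=\sum_Y\frac1{2\pi i}\int_{(2)}\tilde f(s)X^s\frac{Z_Y(s)}{s^3(s-1)^3}\,ds.$$

Move the contour to $\Re s=1/4$ if $Y\le X$, and to $\Re s=3/4$ if $Y>X$. By (5.3), the new integrals sum to the stated error. The residues sum to

$$\int f_X(x)\operatorname*{Res}_{s=1}\frac{x^{s-1}\sum_YZ_Y(s)}{s^3(s-1)^3}\,dx.$$

Here $\sum_YZ_Y(s)$ is holomorphic for $\Re s>3/4$ and is linear in $(c_h)$. The coefficient of $c_h$ in the residue defines $P_h(\log x)$. The bound on its coefficients follows from (5.3) with $H=h$. ∎

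## 6. Proof of the theorems

**Proposition 6.1.** *There is a polynomial $P^*$, depending only on $\chi_1,\chi_2$, with the following property. Let $\varepsilon>0$ be small, $T\ge\max(2,N^\varepsilon)$ and $1\le K_0\le T^{1/3-2\varepsilon}$. Let $U$ be real, smooth and supported in $t\asymp T$, with $\|U^{(j)}\|_1\ll_j(T/K_0)^{1-j}$ for $j\ge1$. Then*

$$\int\big(|L(\tfrac12+it)|^2-P^*(\log t)\big)U(t)\,dt\ll T^{O(\varepsilon)}\sqrt{NT}\,\big(K_0^{1/2}+(1+T/N^*)^\theta\big).$$

*Proof.* Here "negligible" means $O(T^{-A})$.

**Approximate functional equation.** Put $V(y)=\frac1{2\pi i}\int_{(1)}y^{-z}e^{z^2}\frac{dz}z$. In the standard approximate functional equation for $|L(\frac12+it)|^2$, the quotient of gamma factors is

$$\Big(\frac N{\pi^2}\Big)^z\prod_{j=1,2}\prod_\pm\frac{\Gamma(\frac12(\frac12+\mathfrak a_j\pm it+z))}{\Gamma(\frac12(\frac12+\mathfrak a_j\pm it))}=\Big(\frac{Nt^2}{4\pi^2}\Big)^z\Big(1+O\Big(\frac{(1+|z|)^3}{t^2}\Big)\Big)$$

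for $|z|\le t^{1/2}$. Here $\mathfrak a_j\in\{0,1\}$ are the parities. The terms of order $1/t$ in Stirling's formula cancel between the two signs.

Larger $|z|$ and any polar terms are negligible. Estimating the error just to the right of $\Re z=\frac12$ gives

$$|L(\tfrac12+it)|^2=2\sum_{m,n}\frac{\lambda(m)\overline{\lambda(n)}}{\sqrt{mn}}\Big(\frac nm\Big)^{it}V\Big(\frac{4\pi^2mn}{Nt^2}\Big)+O(N^{1/2}T^{-1+\varepsilon}).$$

**Diagonal terms.** Ramanujan's identity reads

$$\sum_n\frac{|\lambda(n)|^2}{n^s}=\frac{L(s,|\chi_1|^2)L(s,|\chi_2|^2)L(s,\chi_1\bar\chi_2)L(s,\bar\chi_1\chi_2)}{L(2s,|\chi_1\chi_2|^2)}.$$

Shift the contour in $V$ to just right of $\Re z=-\frac14$, and use the convexity bound. The terms $m=n$ give a fixed polynomial in $\log t$, with an acceptable error $O(N^{1/4}T^{-1/2+\varepsilon})$.

**Off-diagonal terms.** The terms $m<n$ are the conjugates of the terms $m>n$. For the latter, put $h=m-n$ and $x=m/h$. Insert $1=\sum_{K\in2^{\mathbb Z}}\eta(t/(xK))$, so that $x\asymp X:=T/K$.

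Since $\log(m/n)\ge1/x$, integration by parts in $t$ shows that the range $K>K_0T^\varepsilon$ is negligible. For the other $K$, the decay of $V$ lets us assume $h\le K\sqrt N\,T^\varepsilon$. Only $O_\varepsilon(\log T)$ values of $K$ remain.

Next replace

$$\frac{(n/m)^{it}}{\sqrt{mn}}V\Big(\frac{4\pi^2mn}{Nt^2}\Big)\qquad\text{by}\qquad\frac{e^{-it/x}}mV\Big(\frac{4\pi^2m^2}{Nt^2}\Big).$$

The difference is $e^{-it/x}E(t)$, where $|E|+T|E'|\ll(1+K)/(mX)$. One integration by parts bounds its weighted $t$-integral by $O((1+K)/m)$. The total error is thus

$$\ll T^{O(\varepsilon)}\sqrt N\,K_0^2\le T^{O(\varepsilon)}\sqrt{NTK_0}.$$

After the substitution $t=xu$, we are left with

$$4\Re\sum_K\sum_h\frac1h\sum_{m-n=h}\lambda(m)\overline{\lambda(n)}\int U(xu)\,e^{-iu}\,\eta\Big(\frac uK\Big)V\Big(\frac{4\pi^2h^2}{Nu^2}\Big)du.\tag{6.1}$$

Split $h$ into dyadic ranges $h\asymp H$. Separate $h$ from $u$ using the integral for $V$ on $\Re z=1/\log T$. Truncating it at $|\Im z|\le\log T$ causes a negligible error. At the cost of logarithms, this leaves sums $H^{-1}\mathcal D(f_X)$ with

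$$f(x)=K\int U(xTu)e^{-iKu}\eta(u)u^{2z}\,du,\qquad \tilde f(s)=T^{-s}\tilde U(s)\cdot K\int e^{-iKu}\eta(u)u^{2z-s}\,du.$$

*Suppose $K>T^\varepsilon$.* Since $U$ has bounded variation, $T^{-s}\tilde U(s)\ll(1+|s|)^{-1}$. For $|\Im s|\asymp K$, the last integral is $O(K^{-1/2})$ by the second derivative test. Otherwise it is $O((K+|s|)^{-A})$ by integration by parts. So $f$ is a $K$-chirp.

Condition (4.1) holds because $K\le T^{1/3-\varepsilon}$, and we have $K_1\ll KT^\varepsilon$. Proposition 5.2(a) bounds the contribution by

$$T^{O(\varepsilon)}K\sqrt{NX}\ll T^{O(\varepsilon)}\sqrt{NTK_0}.$$

*Suppose $K\le T^\varepsilon$*, including the case $K<1$. Substituting $u\mapsto u/x$ shows that $f/K$ is $T^\varepsilon$-smooth. Proposition 5.2(b) applies, with error

$$T^{O(\varepsilon)}K\sqrt{NX}\,(1+X/N^*)^\theta\ll T^{O(\varepsilon)}\sqrt{NT}\,(1+T/N^*)^\theta.$$

Reassembling $V$, the main terms in (6.1) are $4\Re\int U(t)\sum_{K,h}p_{K,h}(\log t)\,dt$, where

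$$p_{K,h}(\ell)=\frac1h\int e^{-iu}\eta\Big(\frac uK\Big)V\Big(\frac{4\pi^2h^2}{Nu^2}\Big)P_h(\ell-\log u)\,d^\times u.$$

By integration by parts, the coefficients of this polynomial are

$$\ll_A(Nh)^{O(1)}(1+|\log K|)^2(1+K)^{-A}\Big(1+\frac h{K\sqrt N}\Big)^{-A}.$$

So the sum extends to all $K\in2^{\mathbb Z}$ and $h\ge1$ with negligible error. The completed sum is a polynomial independent of $T$, $U$ and $\varepsilon$. Adding the diagonal polynomial defines $P^*$. ∎

**Proof of Theorems 1 and 2.** Fix the characters, take $U(t)=W(t/T)$ with $\int W\ne0$, and let $T\to\infty$. Comparing Proposition 6.1 with [T, Theorems 1.2 and 1.4] shows that $P^*$ is Topacogullari's polynomial. In particular, $P^*(\log t)\preccurlyeq1$ for $t\asymp T$.

By the convexity bound, the range $t\ll N^\varepsilon$ contributes $O(N^{1/2+O(\varepsilon)})$. This is acceptable in every assertion. The smooth statements now follow from Proposition 6.1 with $K_0=1$.

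For the sharp cutoff, bound $1_{[T/2,T]}$ above and below by admissible weights $U^\pm$ with $\int(U^+-U^-)\ll T/K_0$. Since $|L|^2\ge0$, the error over $[T/2,T]$ is

$$\ll T^{O(\varepsilon)}\Big(\frac T{K_0}+\sqrt{NTK_0}+\sqrt{NT}\,(1+T/N^*)^\theta\Big).$$

Choose $K_0=\max\big(1,(T/N)^{1/3}T^{-2\varepsilon}\big)$, and sum over dyadic intervals. The total error is

$$\preccurlyeq(NT^2)^{1/3}+\sqrt{NT}\,(1+T/N^*)^\theta.$$

For $N^*=1$, this is Theorem 2. For $N^*=N=q^2$, the inequality $\theta\le1/6$ gives

$$qT^{1/2}(1+T/q^2)^\theta\ll qT^{1/2}+(qT)^{2/3},$$

which proves Theorem 1. ∎
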